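\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zd}{\mathbb Z^d}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\cl}{\mathcal C}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Sign clusters near an absorbing boundary]
{Sign clusters of the Gaussian free field near an absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sign clusters of the Gaussian free field on the cable system of
$\zd$, $d\ge3$, with zero boundary values outside an arbitrary set. For $d\ne6$
we show that, up to constants and a bounded change of the radius, the one-arm
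probability is the product of its bulk value and the escape probability of the
killed random walk. This determines the surface, edge and corner exponents of
the model. In a half-space of $\mathbb Z^3$ the one-arm exponent is $3/2$ and
the volume exponent is $3/5$.
\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Fix $d\ge3$ and a set $D\subset\zd$. Let $\{S(n)\}$ be the simple random walk on
$\zd$ started at the origin. For $x\in D$ put
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin D\},\qquad
G_D(x,y)=\frac1{2d}\sum_{n\ge0}\pr(x+S(n)=y,\tau_x>n),
$$
and put $G_D(x,y)=0$ for $x\notin D$. Thus $G_D$ inverts $-\Delta$ on $D$, where
$\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Throughout, $|\cdot|$ is the maximum
norm on $\zd$ and all radii are positive integers.

Let $\varphi$ be the centered Gaussian field on $\zd$ with covariance $G_D$.
Replace each edge by an interval of length one, and extend $\varphi$ to these
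intervals by conditionally independent standard Brownian bridges. This is the
Gaussian free field on the cable system, with zero boundary values outside $D$.
An edge is \emph{open} if $\varphi$ has no zero on it. The \emph{sign cluster}
$\cl(x)$ is the set of vertices joined to $x\in D$ by open paths, and
$\cl(x)=\emptyset$ for $x\notin D$. We write $x\con F$ if $\cl(x)$ meets $F$.
The one-arm probability is
$$
\theta_D(x,R)=\pr\big(x\con\{y:|y-x|\ge R\}\big).
$$

Sign clusters form a critical percolation model, which is well understood when
there is no boundary. Define
$$
\theta(R):=\theta_{\zd}(0,R)\qquad\text{and}\qquad\rho:=\min\{d/2-1,\,2\}.
$$
By the work of Ding and Wirth \cite{DiW}, Cai and Ding \cite{CD1,CD2}, and
Drewitz, Pr\'evost and Rodriguez \cite{DPR1},
\begin{equation}\label{bulk}
\theta(R)\asymp R^{-\rho}\quad\text{if }d\ne6,\qquad
\theta(R)=R^{-2+o(1)}\quad\text{if }d=6.
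\end{equation}

Close to a boundary a critical model has further exponents. At an edge or a
corner they are expected to depend on the opening angle, see Cardy \cite{Cardy}.
As far as we know, the boundary one-arm and volume exponents of sign clusters
have not been found in any dimension $d\ge3$, even for a half-space. We solve
this problem by reducing it to a question on the killed walk. Set
$$
\sigma_R=\inf\{n\ge0:|S(n)|\ge R\},\qquad Q(x,R)=\pr(\sigma_R<\tau_x).
$$
Our first result requires no regularity of $D$.

\begin{theorem}\label{thm:arm}
There are positive constants $c$ and $C$, depending only on $d$, such that, for
every $D\subset\zd$, every $x\in D$ and every $R\ge1$,
\begin{align}
\label{upper}\theta_D(x,2R)&\le C\,\theta(R)\,Q(x,R),\\
\label{lower}\theta_D(x,R)&\ge c\,R^{-\rho}\,Q(x,2R).
\end{align}
\end{theorem}

If $d\ne6$ then, by \eqref{bulk}, these bounds differ only by constants and by
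the choice of the radius. If $d=6$ then a factor $R^2\theta(R)=R^{o(1)}$ remains
between them, and we do not remove it.

When the tail of $\tau_x$ is doubling, the choice of the radius does not matter.
In this case we also obtain the tail of the volume $\#\cl(x)$.

\begin{theorem}\label{thm:volume}
Let $d\ne6$ and $x\in D$. Assume that, for some $\kappa>0$,
\begin{equation}\label{doubling}
\pr(\tau_x>4n)\ge\kappa\,\pr(\tau_x>n)>0,\qquad n\ge1.
\end{equation}
Then, for all $R\ge1$ and with constants depending only on $d$ and $\kappa$,
\begin{equation}\label{factor}
\theta_D(x,R)\asymp\pr\big(\#\cl(x)\ge R^{\rho+2}\big)
\asymp R^{-\rho}\,\pr(\tau_x>R^2).
\end{equation}
\end{theorem}

The next example shows that neither the change of the radius in \eqref{upper} nor
the assumption \eqref{doubling} can simply be dropped.

\begin{example}
Let $D$ be the first coordinate axis. The two-point formula \eqref{two-point}
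below gives $\theta_D(0,R)\asymp G_D(0,Re_1)\asymp Q(0,R)$. Hence
$\theta_D(0,R)$ is not bounded by $C\theta(R)Q(0,R)$. Furthermore, $Q(0,R)$
decays exponentially and $\pr(\tau_0>n)=d^{-n}$. The first term in
\eqref{factor} is therefore $e^{-\Theta(R)}$, the second is
$e^{-\Theta(R^{\rho+2})}$, and the third is $e^{-\Theta(R^2)}$.
\hfill$\diamond$
\end{example}

We now specialize to cones. Let $K\ne\mathbb R^d$ be an open cone with connected
spherical section, and suppose that $K$ is convex, or starlike and $C^2$. Let
$\lambda_1$ be the principal Dirichlet eigenvalue of the spherical section and
$$
p:=\sqrt{\lambda_1+(d/2-1)^2}-(d/2-1).
$$
For $D=K\cap\zd$, Denisov and Wachtel \cite{DW15,DW19} have proved that
\begin{equation}\label{DW}
n^{p/2}\,\pr(\tau_x>n)\to c_KV(x),\qquad n\to\infty.
\end{equation}
Here $c_K>0$, and $V$ is a non-negative harmonic function of the killed walk
which is positive at all points far enough from $\partial K$. Thus
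\eqref{doubling} holds whenever $V(x)>0$, and Theorem~\ref{thm:volume} gives the
following.

\begin{corollary}\label{cor:cone}
Let $d\ne6$, $D=K\cap\zd$ and $V(x)>0$. Then, with constants depending on $K$
and $x$,
$$
\theta_D(x,R)\asymp R^{-(p+\rho)},\qquad
\pr(\#\cl(x)\ge n)\asymp n^{-(p+\rho)/(\rho+2)}.
$$
\end{corollary}

For $d=6$, Theorem~\ref{thm:arm} and Lemma~\ref{lem:QT} below give
$\theta_D(x,R)=R^{-p-2+o(1)}$. In a half-space $p=1$, and the exponents are
$$
\begin{array}{l|cccc}
&d=3&d=4&d=5&d\ge7\\ \hline
\text{one-arm}&3/2&2&5/2&3\\
\text{volume}&3/5&2/3&5/7&3/4
\end{array}
$$
At the edge of a convex wedge of angle $\alpha$ in $\mathbb Z^3$ the one-arm
exponent is $1/2+\pi/\alpha$, and at the corner of the octant it is $7/2$. Thin
boundaries are covered too. If $D$ is $\mathbb Z^3$ without a coordinate axis,
then $\pr(\tau_x>n)\asymp1/\log n$, and so
$\theta_D(x,R)\asymp R^{-1/2}/\log R$ for fixed $x$ and $R\ge2$.

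Our last result gives the exact dependence on the starting point. It also
constructs the incipient infinite cluster at the boundary, and it is valid for
$d=6$ as well. We call $h$ \emph{harmonic} if $\Delta h=0$ on $D$ and $h=0$
outside $D$, and we impose the following conditions:
\begin{itemize}
\item {\it Connectivity:} $D$ is connected.
\item {\it Uniqueness:} there is an unbounded harmonic function $V$, positive on
$D$, such that every non-negative harmonic function is a multiple of $V$.
\end{itemize}
They hold for a coordinate half-space and for the orthant \cite{BMS}. For walks
in convex cones, uniqueness is due to Duraj and Wachtel \cite{DuW} in the $C^2$
case and to Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} in general, under
the assumptions on the walk stated there.

Consider the Markov chain which starts at $x$ and jumps from $z$ to a neighbour
$y$ at rate $V(y)/V(z)$. Take it independent of $\varphi$, and let $L_z$ be the
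total time it spends at $z$.

\begin{theorem}\label{thm:ratio}
Assume the two conditions above. Let $F_n\subset D$ be non-empty sets whose
distance from the origin tends to infinity. Then, for all $x,x'\in D$,
\begin{equation}\label{ratio}
\frac{\pr(x\con F_n)}{\pr(x'\con F_n)}\to
\frac{V(x)}{V(x')}\sqrt{\frac{G_D(x',x')}{G_D(x,x)}}.
\end{equation}
Moreover, conditionally on $\{x\con F_n\}$, the field $(\varphi_z^2)_{z\in D}$
converges in the sense of finite-dimensional distributions. The limit is the law
of $\psi=\varphi^2+2L$ weighted by the density $(\pi G_D(x,x)/2\psi_x)^{1/2}$.
\end{theorem}

Cai and Ding \cite{CD3} have proved Harnack inequalities and
quasi-multiplicativity for connection probabilities. Their work is the closest
to ours: it compares point-to-set probabilities with harmonic functions, and it
allows absorbing sets. These sets, however, have to avoid a large annulus at the
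scale under consideration, while the boundary of a half-space or of a cone is
present at every scale. The results on general graphs by Drewitz, Pr\'evost and
Rodriguez \cite{DPR1,DPR2} and by Rodriguez, Shi and Zhang \cite{RSZ} assume
that the Green function is comparable to a power of the distance. This fails
near such a boundary.

For $D=\zd$ the volume estimate in \eqref{factor} is known from
\cite{CD1,CD3,DPR2}. The one-arm probability on $\mathbb Z^6$ has recently been
treated in \cite{RSZ} and by Gao \cite{Gao}. Bi, Gao and Li \cite{BGL} study
one-arm probabilities in a two-dimensional box.

Chatterjee and Hanson \cite{CH} have found the half-space exponents $3$ and
$3/4$ for Bernoulli percolation in high dimensions. These agree with the last
column of the table. The first three columns lie below the upper critical
dimension.

The incipient infinite cluster in $\zd$ was constructed by Cai and Ding
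\cite{CD4} for $d\ne6$. Werner \cite{W25} has derived from his switching
identity, in $\zd$ and in other transient graphs, its description as a loop soup
together with one infinite path. The form of the limit in
Theorem~\ref{thm:ratio} is thus the one found by Werner. Our contribution is the
convergence for arbitrary targets in domains with a boundary, and the proof does
not use switching.

The proofs rest on one identity, Lemma~\ref{lem:identity}. It computes the
Laplacian of $z\mapsto\e[|\varphi_z|\Phi(\cl(z))]$ through the failure of $\Phi$
to be additive. For the one-arm event this Laplacian is a two-arm quantity. In
particular it is non-negative, and \eqref{upper} follows by optional stopping.
It is also of second order, which leads to Theorem~\ref{thm:ratio}. For powers
of the volume the identity yields inequalities of the tree-graph type of
Aizenman and Newman \cite{AN}. In low dimensions we use Gaussian moments
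instead, as in the bulk; see \cite{W21,DPR2}. In both cases all moments are
bounded in terms of one Green potential of the killed walk, and this is why no
regularity of $D$ is needed.

\section{An identity for cluster functionals and the upper bound}

Below $c,C$ denote positive constants which depend only on $d$, unless stated
otherwise. We write $G_Df(x)=\sum_yG_D(x,y)f(y)$. The bound
$G_D(x,y)\le C(1+|x-y|)^{2-d}$ implies that
\begin{equation}\label{box}
G_D\ind_A\le Cr^2\qquad\text{if $A$ lies in a box of radius $r\ge1$}.
\end{equation}
Note also that $1/2d\le G_D(x,x)\le C$ for $x\in D$.

For a finitely supported $\lambda:D\to[0,\infty)$, let $\pr^\lambda$ be the
probability measure whose density with respect to $\pr$ is proportional to
$\exp\{-\frac12\sum_z\lambda_z\varphi_z^2\}$.

Lupu \cite{Lupu} has coupled $\varphi$ with the loop soup of intensity $1/2$, a
Poisson process of Brownian loops on the cable system which avoid
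$\zd\setminus D$. In this coupling $\varphi^2/2$ is the occupation field of the
loops, and the sign clusters are the clusters of loops. We use the following
standard facts; see \cite{Lupu} and \cite[Section~1]{W25}.

\begin{itemize}
\item[(F1)] Given $|\varphi|$ on the cable system, the signs of the clusters are
independent and uniform. For $x,y\in D$,
\begin{equation}\label{two-point}
\pr(x\con y)=\frac2\pi\arcsin\frac{G_D(x,y)}{\sqrt{G_D(x,x)G_D(y,y)}}.
\end{equation}
\item[(F2)] Adding loops increases $|\varphi_z|$ and $\cl(z)$. Hence these
variables can be coupled so that they increase with $D$ and converge along
finite sets $D_n\uparrow D$. The soup under $\pr^\lambda$ is obtained by
deleting loops independently, and only loops which visit the support of
$\lambda$ can be deleted.
\item[(F3)] Increasing functionals of the soup are positively correlated (the
Harris--FKG inequality).
\item[(F4)] Given the loops in the cluster of $x$, the other loops form a soup in
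the complement of this cluster. Therefore, if $X\ge0$ is a function of $\cl(x)$
and $Y\ge0$ is an increasing function of $(|\varphi_y|,\cl(y))$, then
$\e^\lambda[XY;x\ncon y]\le\e^\lambda X\cdot\e^\lambda Y$.
\item[(F5)] Given $|\varphi_x|=a$, the excursions away from $x$ made by the loops
form a Poisson process with intensity $a^2\nu_x$, where $\nu_x$ does not depend
on $a$. The loops avoiding $x$ are independent of these excursions and of
$|\varphi_x|$.
\end{itemize}

\begin{lemma}\label{lem:weight}
For every $x\in D$ and every $F\subset\zd$,
$$
c\,\pr(x\con F)\le\e[|\varphi_x|;x\con F]\le C\,\pr(x\con F),\qquad
\e[\varphi_x^2;x\con F]\le C\,\pr(x\con F).
$$
\end{lemma}

\begin{proof}
We may assume $x\notin F$. The lower bound follows from (F3). Let $U$ be the
union of $F$ and of those clusters of loops avoiding $x$ which meet $F$. Then
$x\con F$ if and only if some excursion from $x$ hits $U$. By (F5),
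$$
g(a):=\pr\big(x\con F\,\big|\,|\varphi_x|=a\big)=\e\big[1-e^{-a^2\eta}\big],
$$
where $\eta$ is the $\nu_x$-measure of the excursions which hit $U$. Thus $g$ is
non-decreasing and concave in $a^2$, and $g(a)\le(1+a^2)g(1)$. Since
$\pr(x\con F)\ge\pr(|\varphi_x|\ge1)g(1)\ge cg(1)$, both upper bounds follow by
integration over $a$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $D$ be finite and $x\in D$. Let $\Phi$ be a real function on the subsets of
$D$ such that $\Phi(\emptyset)=0$ and $\Phi(A\cup\{x\})=\Phi(A)$ for all $A$.
Then $u(z)=\e^\lambda[|\varphi_z|\Phi(\cl(z))]$ satisfies
$$
(\lambda_x-\Delta)u(x)=\sum_{y\sim x}\e^\lambda\Big[|\varphi_y|
\big(\Phi(\cl(x)\cup\cl(y))-\Phi(\cl(x))-\Phi(\cl(y))\big);x\ncon y\Big].
$$
\end{lemma}

\begin{proof}
We start from the random-cluster representation of the field, cf.\ \cite{LW}.
Write $t_z=|\varphi_z|$. Under $\pr^\lambda$ the density of
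$(\varphi_z)_{z\in D}$ is proportional to
$\prod_ze^{-(d+\lambda_z/2)t_z^2}\prod_{zy}e^{\varphi_z\varphi_y}$, where $zy$
runs over the edges in $D$. Given these values, the edges are independent. An
edge is open with probability $1-e^{-2t_zt_y}$ if the signs at its ends agree,
and it is closed otherwise. Summing over the signs, we find that $(t_z)$ and the
set $\omega$ of open edges have joint density proportional to
$$
2^{k(\omega)}\prod_{z\in D}e^{-(d+\lambda_z/2)t_z^2}
\prod_{zy\in\omega}2\sinh(t_zt_y)\prod_{zy\notin\omega}e^{-t_zt_y},
$$
where $k(\omega)$ is the number of clusters.

Condition on $(t_z)_{z\ne x}$ and on the edges not incident to $x$, and denote
the conditional expectation by $\e'$. Let $A_1,\dots,A_m$ be the clusters of
this configuration in $D\setminus\{x\}$ which contain a neighbour of $x$, and
set
$$
w_j=\sum_{y\in A_j,\ y\sim x}t_y .
$$
Let $I$ be the set of those $j$ for which an open edge joins $x$ to $A_j$, and
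write $t=t_x$. The edges from $x$ to $A_j$ have weight $e^{-tw_j}$ if all of
them are closed. Their other states have total weight $2\sinh(tw_j)$ and
decrease the number of clusters by one. Hence the conditional density of $(t,I)$
is proportional to
$$
W_I(t)=e^{-(d+\lambda_x/2)t^2}\prod_{j\in I}\sinh(tw_j)\prod_{j\notin I}e^{-tw_j}.
$$
Since $\cosh s=\sinh s+e^{-s}$,
$$
W_I'=-(2d+\lambda_x)tW_I+\sum_{j\in I}w_j\big(W_I+W_{I\setminus\{j\}}\big)
-\sum_{j\notin I}w_jW_I.
$$
Put $\Phi_I=\Phi(\bigcup_{j\in I}A_j)$, so that $\Phi(\cl(x))=\Phi_I$. We have
$\Phi_\emptyset=0$, and $W_I(0)=0$ for $I\ne\emptyset$. Therefore
$\sum_I\Phi_I\int_0^\infty W_I'(t)\,dt=0$, that is,
$$
(2d+\lambda_x)\e'[t\Phi_I]=\sum_{j=1}^mw_j\,\e'\big[\Phi_I\ind\{j\in I\}
+(\Phi_{I\cup\{j\}}-\Phi_I)\ind\{j\notin I\}\big].
$$
On the other hand,
$$
\sum_{y\sim x}\e'[t_y\Phi(\cl(y))]=\sum_{j=1}^mw_j\,
\e'\big[\Phi_I\ind\{j\in I\}+\Phi(A_j)\ind\{j\notin I\}\big].
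$$
Subtract the second equality from the first and take expectations. For
$y\in A_j$ the event $\{j\notin I\}$ is the event $\{x\ncon y\}$, so we obtain
the claim.
\end{proof}

Take $\Phi(A)=\ind\{A\cap F\ne\emptyset\}$ and write
$$
u^\lambda_F(z)=\e^\lambda[|\varphi_z|;z\con F],\qquad u_F=u_F^0 .
$$
For finite $D$ and $z\in D\setminus F$ the lemma gives
$$
(\Delta-\lambda_z)u_F^\lambda(z)
=\sum_{y\sim z}\e^\lambda[|\varphi_y|;z\con F,\ y\con F,\ z\ncon y].
$$
Applying (F4) and (F2) to the right hand side, we get
\begin{equation}\label{sub}
0\le(\Delta-\lambda_z)u^\lambda_F(z)\le\pr(z\con F)\sum_{y\sim z}u_F(y),
\qquad z\in D\setminus F.
\end{equation}
By (F2) and monotone convergence, \eqref{sub} holds for infinite $D$ as well.

\begin{proof}[Proof of \eqref{upper}]
Let $F=\{y:|y-x|\ge2R\}$. The function $u_F$ is bounded and vanishes outside
$D$. By \eqref{sub}, the process $u_F(x+S(n\wedge\sigma_R\wedge\tau_x))$ is a
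submartingale. Hence
$$
u_F(x)\le Q(x,R)\max_{|z-x|=R}u_F(z).
$$
If $|z-x|=R$ and $z\con F$, then $\cl(z)$ reaches distance $R$ from $z$. So
Lemma~\ref{lem:weight} and (F2) give $u_F(z)\le C\theta(R)$. It remains to note
that $u_F(x)\ge c\,\theta_D(x,2R)$, again by Lemma~\ref{lem:weight}.
\end{proof}

\section{Moments of the cluster and the lower bound}

In this section we fix $x\in D$ and $R\ge1$ and define
$$
A=A_R=\{y:R\le|y-x|\le2R\},\qquad h=R^{-2}G_D\ind_A,\qquad N(z)=\#(\cl(z)\cap A).
$$
The function $h$ is non-negative and $\Delta h\le0$ on $D$. In particular,
\begin{equation}\label{neighbour}
h(y)\le2d\,h(z)\qquad\text{if }z\in D\text{ and }y\sim z.
\end{equation}

\begin{lemma}\label{lem:green}
We have $cQ(x,2R)\le h(x)\le CQ(x,R)$. If $d\ge5$ then also
$G_D(h^2)\le CR^2h$.
\end{lemma}

\begin{proof}
The upper bound on $h(x)$ follows from the strong Markov property at $\sigma_R$
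and \eqref{box}. For the lower bound put
$$
f(y)=R^{-2}\sum_{i=1}^d\big((|y_i-x_i|-R)^+\big)^2 .
$$
Then $\Delta f\le2dR^{-2}$ everywhere, and $\Delta f(y)=0$ for $|y-x|<R$.
Moreover, $f\ge0$, $f(x)=0$, and $f(y)\ge1$ for $|y-x|=2R$. With
$\zeta=\sigma_{2R}\wedge\tau_x$, Dynkin's formula gives
$$
Q(x,2R)\le\e f(x+S(\zeta))=\frac1{2d}\,\e\sum_{n<\zeta}\Delta f(x+S(n))
\le2d\,h(x).
$$

For the last assertion we decompose $D$ into level sets of $h$, an idea which
goes back to Cranston and McConnell \cite{CM}. There is $C_0=C_0(d)$ such that
$h(z)\le C_0\min\{1,(R/|z-x|)^{d-2}\}$. The set
$$
E_j=\{z:2^{-j-1}C_0<h(z)\le2^{-j}C_0\},\qquad j\ge0,
$$
therefore lies in a box of radius $CR2^{j/(d-2)}$. Since $h$ is a non-negative
supermartingale along the killed walk, this walk, started at $z$, hits $E_j$
with probability at most $2^{j+1}h(z)/C_0$. By the strong Markov property and
\eqref{box},
$$
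G_D\ind_{E_j}(z)\le C2^jh(z)\,R^22^{2j/(d-2)}.
$$
Consequently, $G_D(h^2)\le CR^2h\sum_{j\ge0}2^{-j+2j/(d-2)}$, and the series
converges for $d\ge5$.
\end{proof}

\begin{lemma}\label{lem:moments}
We have $\e N(x)\ge cR^2h(x)$. For every odd $k\ge1$ there is $C_k=C_k(d)$ such
that
\begin{equation}\label{moments}
\e N(x)^k\le C_kR^{2+(k-1)(\rho+2)}h(x).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{two-point}.

We first prove \eqref{moments} for $d\le6$, where $\rho+2=(d+2)/2$. Let
$y_0=x$ and $y_1,\dots,y_k\in A\cap D$, and let $E$ be the event that all these
points lie in one cluster. By (F1), $\e\prod_{i=0}^k\varphi_{y_i}$ is the
expectation of $\prod_{i=0}^k|\varphi_{y_i}|$ on the event that every cluster
contains $y_i$ for an even number of indices $i$. This event contains $E$,
because $k+1$ is even. Using (F3), we obtain
$$
\e\prod_{i=0}^k\varphi_{y_i}\ge\e\Big[\prod_{i=0}^k|\varphi_{y_i}|;E\Big]
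\ge\pr(E)\prod_{i=0}^k\e|\varphi_{y_i}|\ge c^{k+1}\pr(E).
$$
Sum over $y_1,\dots,y_k$ and put $Z=\sum_{y\in A}\varphi_y$. By Wick's formula,
$$
c^{k+1}\e N(x)^k\le\e[\varphi_xZ^k]=k!!\;\e[\varphi_xZ]\,(\e Z^2)^{(k-1)/2}.
$$
Here $\e[\varphi_xZ]=R^2h(x)$, and $\e Z^2\le CR^{d+2}$ by \eqref{box}. This
proves \eqref{moments} for $d\le6$.

Let now $d\ge7$, so that $\rho+2=4$. By (F2) we may assume that $D$ is finite.
Put $m_k(z)=\e[|\varphi_z|N(z)^k]$ for $k\ge0$. By (F3),
$\e N(z)^k\le Cm_k(z)$ for $z\in D$. It is therefore enough to show that
\begin{equation}\label{induction}
m_k\le C_kR^{4k-2}h\qquad\text{for all }k\ge1.
\end{equation}

Fix $k\ge1$ and $z\in D$, and let $u$ be the function from
Lemma~\ref{lem:identity} with $\lambda=0$ and
$\Phi(B)=(\#(B\cap A\setminus\{z\}))^k$. Then $u\le m_k$ everywhere. Since
$n^k-(n-1)^k\le kn^{k-1}$ for $n\ge1$, we also have
$m_k(z)\le u(z)+k\ind_A(z)m_{k-1}(z)$. Applying Lemma~\ref{lem:identity} at the
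point $z$ and then (F4), we get
\begin{align*}
-\Delta m_k(z)&\le-\Delta u(z)+2dk\,\ind_A(z)m_{k-1}(z)\\
&\le\sum_{y\sim z}\sum_{j=1}^{k-1}\binom kj
\e\big[|\varphi_y|N(z)^jN(y)^{k-j};z\ncon y\big]+2dk\,\ind_A(z)m_{k-1}(z)\\
&\le C_k\sum_{y\sim z}\sum_{j=1}^{k-1}m_j(z)m_{k-j}(y)+2dk\,\ind_A(z)m_{k-1}(z).
\end{align*}
Assume that \eqref{induction} is known for the indices $1,\dots,k-1$. Using
\eqref{neighbour} and the bounds $m_0\le C$ and $h\le C$, we arrive at
$$
-\Delta m_k\le C_kR^{4k-4}(h^2+\ind_A)\qquad\text{on }D.
$$
As $D$ is finite and $m_k$ vanishes outside $D$, we have
$m_k=G_D(-\Delta m_k)$. Now \eqref{induction} follows from
Lemma~\ref{lem:green} and $G_D\ind_A=R^2h$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
By Lemma~\ref{lem:green} there is nothing to prove if $h(x)=0$. Otherwise,
H\"older's inequality and Lemma~\ref{lem:moments} give
$$
\theta_D(x,R)\ge\pr(N(x)>0)\ge\frac{(\e N(x))^{3/2}}{(\e N(x)^3)^{1/2}}
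\ge cR^{-\rho}h(x).
$$
Since $h(x)\ge cQ(x,2R)$, the proof of Theorem~\ref{thm:arm} is complete.
\end{proof}

\section{Domains with a doubling exit time}

Here we assume \eqref{doubling}, and constants may depend on $d$ and $\kappa$.
Write
$$
T(n)=\pr(\tau_x>n),\qquad q(R)=T(R^2).
$$
Then $q$ is non-increasing, $q(2R)\ge\kappa q(R)$ and $q(1)\ge1/2d$.

\begin{lemma}\label{lem:QT}
In every dimension $d\ge3$ we have $Q(x,R)\asymp q(R)$.
\end{lemma}

\begin{proof}
Let $m=MR^2$ with an integer $M\ge1$. If $\tau_x>2m$, then either
$\sigma_R<\tau_x$ or $|S(2m)-S(m)|<2R$. The bound
$\max_z\pr(S(m)=z)\le Cm^{-d/2}$ therefore gives
$$
T(2m)\le Q(x,R)+CM^{-d/2}T(m)\le Q(x,R)+C\kappa^{-1}M^{-d/2}T(2m).
$$
Choosing $M$ large, we get $Q(x,R)\ge T(2m)/2\ge cq(R)$.

For the upper bound it suffices to consider $R=2^J$ with $J\ge1$. Put
$n_j=4^{J-j}$ and
$$
Y_j=\max_{n_{j+1}\le n\le n_j}|S(n)-S(n_{j+1})|,\qquad0\le j<J.
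$$
If $\sigma_R\le R^2$ and $\sigma_R<\tau_x$, then
$R\le1+\sum_{j:\,n_{j+1}<\tau_x}Y_j$. Hence, for some $j$, we have
$\tau_x>n_{j+1}$ and $Y_j\ge R/(4(j+1)^2)$. By the Markov property and
Hoeffding's maximal inequality,
$$
Q(x,R)\le T(R^2)+2d\sum_{j=0}^{J-1}T(n_{j+1})
\exp\Big\{-\frac{4^j}{32(j+1)^4}\Big\}.
$$
Since $T(n_{j+1})\le\kappa^{-j-1}T(R^2)$, the right hand side is at most
$Cq(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Theorem~\ref{thm:arm}, \eqref{bulk} and Lemma~\ref{lem:QT} imply that
\begin{equation}\label{arm}
\theta_D(x,R)\asymp R^{-\rho}q(R).
\end{equation}
Let $N_r=\#(\cl(x)\cap A_r)$. By Lemmas \ref{lem:green}, \ref{lem:moments} and
\ref{lem:QT},
\begin{equation}\label{Nr}
\e N_r\ge cr^2q(r),\qquad
\e N_r^k\le C_kr^{2+(k-1)(\rho+2)}q(r)\quad\text{for odd }k.
\end{equation}

We first bound the volume tail from below. By \eqref{arm},
$$
\e[N_r;N_r<\varepsilon r^{\rho+2}]\le\varepsilon r^{\rho+2}\theta_D(x,r)
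\le C\varepsilon r^2q(r).
$$
Fix $\varepsilon=\varepsilon(d,\kappa)>0$ so small that this is at most
$\e N_r/2$. Then, by H\"older's inequality and \eqref{Nr},
$$
\pr(N_r\ge\varepsilon r^{\rho+2})\ge\frac{(\e N_r/2)^{3/2}}{(\e N_r^3)^{1/2}}
\ge cr^{-\rho}q(r).
$$
Taking $r=\lceil\varepsilon^{-1/(\rho+2)}\rceil R$, we obtain
$\pr(\#\cl(x)\ge R^{\rho+2})\ge cR^{-\rho}q(R)$.

We turn to the upper bound, which is trivial for $R=1$. Let
$2^J\le R<2^{J+1}$ with $J\ge1$. Suppose that $\cl(x)$ does not reach distance
$R$ from $x$ and that $\#\cl(x)\ge R^{\rho+2}$. Then
$\sum_{j=0}^JN_{2^{J-j}}\ge R^{\rho+2}/2$, and so
$N_{2^{J-j}}\ge2^{-j-2}R^{\rho+2}$ for some $j$. We have
$q(2^{J-j})\le\kappa^{-j-1}q(R)$. Hence, by Markov's inequality and \eqref{Nr},
$$
\pr\big(N_{2^{J-j}}\ge2^{-j-2}R^{\rho+2}\big)
\le C_kR^{-\rho}q(R)\Big(\kappa^{-1}2^{\,k-(k-1)(\rho+2)}\Big)^j.
$$
Choose an odd $k$ so large that the expression in brackets is at most $1/2$.
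Summing over $j$ and using \eqref{arm}, we conclude that
$$
\pr(\#\cl(x)\ge R^{\rho+2})\le\theta_D(x,R)+CR^{-\rho}q(R)\le CR^{-\rho}q(R).
\qedhere
$$
\end{proof}

\section{Dependence on the starting point}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Write $u_n=u_{F_n}$ and $u_n^\lambda=u^\lambda_{F_n}$. Since $D$ is connected,
$u_n>0$ on $D$. For every fixed $z\in D$ we have $z\notin F_n$ for large $n$,
and $\varepsilon_n(z):=\pr(z\con F_n)\to0$ by (F2) and \eqref{bulk}. Thus
\eqref{sub} with $\lambda=0$ gives, for large $n$,
$$
(1-\varepsilon_n(z))\sum_{y\sim z}u_n(y)\le2d\,u_n(z)\le\sum_{y\sim z}u_n(y).
$$
It follows that the functions $u_n/u_n(x)$ are bounded at every point, and that
all their subsequential limits are non-negative and harmonic. By the uniqueness
assumption, the numbers $a_n=u_n(x)/V(x)$ satisfy
\begin{equation}\label{limit}
u_n(z)/a_n\to V(z),\qquad z\in D.
\end{equation}

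Next we fix $\lambda$ with finite support $\Lambda$ and find the limit of
$u_n^\lambda/a_n$. By (F2), $u_n^\lambda\le u_n$. Let $v$ be a pointwise limit
of $u_n^\lambda/a_n$ along a subsequence. Then $0\le v\le V$, and \eqref{sub}
together with \eqref{limit} shows that $\Delta v=\lambda v$ on $D$. The function
$v+G_D(\lambda v)$ is therefore non-negative and harmonic. So it equals
$\beta V$ for some $\beta\ge0$.

We claim that $\beta=1$. In the coupling from (F2), the variables $|\varphi_z|$
and $\cl(z)$ are not changed by the deletion of loops if $z\ncon\Lambda$. Hence,
by the Cauchy--Schwarz inequality and Lemma~\ref{lem:weight},
\begin{align*}
u_n(z)-u_n^\lambda(z)&\le\e[|\varphi_z|;z\con F_n,\ z\con\Lambda]\\
&\le\Big(\e[\varphi_z^2;z\con F_n]\sum_{y\in\Lambda}\pr(y\con F_n)\Big)^{1/2}
\le C\Big(u_n(z)\sum_{y\in\Lambda}u_n(y)\Big)^{1/2}.
\end{align*}
In the limit, $0\le V-v\le C(\lambda)\sqrt V$. Since $G_D(\lambda v)$ is bounded
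and $V$ is not, we get $\beta=1$. Thus
\begin{equation}\label{FK}
v+G_D(\lambda v)=V.
\end{equation}

This equation has at most one solution. Indeed, the difference $w$ of two
solutions satisfies
$\langle\lambda w,w\rangle+\langle\lambda w,G_D(\lambda w)\rangle=0$. Both terms
are non-negative, so $\lambda w=0$ and then $w=0$.

Let $X$ be the chain with jump rates $V(y)/V(z)$. When it starts at $z$, its
expected total time at $y$ is $G_D(z,y)V(y)/V(z)$. Put
$f(z)=\e_z\exp\{-\int_0^\infty\lambda_{X_s}ds\}$. By the Markov property,
$$
1-f(z)=\e_z\int_0^\infty\lambda_{X_t}e^{-\int_t^\infty\lambda_{X_s}ds}\,dt
=\sum_yG_D(z,y)\frac{V(y)}{V(z)}\lambda_yf(y).
$$
So $Vf$ solves \eqref{FK}. We conclude that $u_n^\lambda(x)/u_n(x)\to f(x)$.

Let $\pr_n^*$ be the probability measure with density
$|\varphi_x|\ind\{x\con F_n\}/u_n(x)$. We have shown that
$$
\e_n^*e^{-\frac12\langle\lambda,\varphi^2\rangle}
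=\frac{u_n^\lambda(x)}{u_n(x)}\,\e e^{-\frac12\langle\lambda,\varphi^2\rangle}
\to\e e^{-\frac12\langle\lambda,\varphi^2+2L\rangle}
$$
for every finitely supported $\lambda\ge0$. Hence, under $\pr_n^*$, the
finite-dimensional distributions of $\varphi^2$ converge to those of $\psi$.

It remains to remove the weight $|\varphi_x|$. By (F3) and
Lemma~\ref{lem:weight},
$$
\e_n^*\big[|\varphi_x|^{-1};|\varphi_x|\le\delta\big]
=\frac{\pr(|\varphi_x|\le\delta,\ x\con F_n)}{u_n(x)}
\le C\,\pr(|\varphi_x|\le\delta)\le C\delta .
$$
So $|\varphi_x|^{-1}$ is uniformly integrable under the measures $\pr_n^*$.
Consequently, for every bounded continuous function $H$ of finitely many
coordinates,
\begin{equation}\label{unweight}
\frac{\e[H(\varphi^2);x\con F_n]}{u_n(x)}
=\e_n^*\big[H(\varphi^2)|\varphi_x|^{-1}\big]\to\e\big[H(\psi)\psi_x^{-1/2}\big].
\end{equation}
The variable $L_x$ is exponential with mean $G_D(x,x)$. Therefore
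$\psi_x/G_D(x,x)$ has the $\chi^2$ distribution with three degrees of freedom,
and $\e\psi_x^{-1/2}=(2/\pi G_D(x,x))^{1/2}$. Taking $H=1$ in \eqref{unweight},
we obtain
$$
\pr(x\con F_n)\sim u_n(x)\Big(\frac2{\pi G_D(x,x)}\Big)^{1/2}.
$$
The same relation holds for $x'$, and \eqref{ratio} follows from \eqref{limit}.
Finally, dividing \eqref{unweight} by its version with $H=1$ gives the
convergence of the conditional distributions.
\end{proof}

\end{document}
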